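\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand\Z{{\mathbb Z}}
\newcommand\T{{\mathbb T}}
\newcommand\E{{\mathbb E}}
\newcommand\EE{{\mathbf E}}
\newcommand\PP{{\mathbf P}}
\newcommand\sQ{{\mathsf Q}}
\newcommand\sP{{\mathsf P}}
\newcommand\sB{{\mathsf B}}
\newcommand\sH{{\mathsf H}}
\newcommand\cC{{\cal C}}
\newcommand\cD{{\cal D}}
\newcommand\cK{{\cal K}}
\newcommand\cL{{\cal L}}
\newcommand\cN{{\cal N}}
\newcommand\cP{{\cal P}}
\newcommand\cR{{\cal R}}
\newcommand\cV{{\cal V}}
\newcommand\cY{{\cal Y}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\osc{osc}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\sgn{sgn}
\newtheorem{thm}{THEOREM}
\newtheorem{cor}{COROLLARY}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\bf A FIRST-ORDER PHASE TRANSITION\\ IN THE KONDO LATTICE MODEL}
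\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Kondo lattice model on $\Z^d$, $d\geq2$, with nearest-neighbor hopping, quantum spins $1/2$, isotropic exchange and no magnetic field. For every sufficiently weak non-zero coupling, of either sign, we prove that there is an interval of positive temperatures in which the pressure is not differentiable. At the transition the electron density jumps from almost zero to the density of a polarized Fermi gas with pressure $T\ln2$, and almost all of the spin entropy is released. The proof uses neither reflection positivity nor a convergent expansion. It rests on a Peierls estimate obtained by cutting conditioned Gibbs states and gluing the pieces to other states.
\end{abstract}

\section{Introduction and Main Results}

The Kondo lattice, or $s$-$d$, model describes a band of electrons coupled by an on-site exchange to a lattice of quantum spins. It is a standard model for magnetic semiconductors, manganites and heavy-fermion compounds. Rigorous work on it has mostly concerned ground states, with one electron \cite{STU,MNT} or at half filling \cite{YS,Ts}. Much less is known about its phase diagram at positive temperature.

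At low electron density there is a long-standing prediction. An electron lowers its energy by polarizing the spins around it, at the price of their entropy. The resulting self-trapped states were studied by Krivoglaz \cite{Kr} and Nagaev \cite{Na}. Many electrons can share this price, and they should therefore condense into a polarized liquid that coexists with an almost empty paramagnet. Arovas, G\'omez-Santos and Guinea \cite{AGG} found such a thermal phase separation in a mean-field treatment of the strong coupling limit. Pereira, Lopes dos Santos and Castro Neto \cite{PLC} argued that it should occur quite generally when the band edge depends on the magnetization.

To our knowledge this transition has not been proved for any value of the coupling. An asymptotic formula for the pressure cannot prove it, since the corner of a limiting function may be rounded off, for instance by the formation of finite droplets. The usual tools do not seem to apply either. No reflection positivity is available at low density. The liquid has neither a gap nor a discrete set of classical ground states, as the quantum versions \cite{BKU,DFF} of Pirogov--Sinai theory \cite{PS} would require. The closest result in its mechanism is the segregation theorem of Freericks, Lieb and Ueltschi \cite{FLU} for the Falicov--Kimball model. There the background consists of classical two-valued variables, and no singularity at positive temperature is obtained. For condensation in classical particle systems see \cite{LMP,DR}.

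In this paper we prove the existence of the transition for the fully quantum model at weak coupling, in every dimension $d\geq2$.

\bigskip
Let $\T=(\Z/L\Z)^d$. Each site carries electron operators $c_x=(c_{x\uparrow},c_{x\downarrow})$ and a spin $S_x$ of size $1/2$. With $\sigma$ the vector of Pauli matrices, we put $n_x=c_x^*c_x$, $\hat\sigma_x=c_x^*\sigma c_x$ and $\hat N=\sum_xn_x$. The Hamiltonian is
\begin{equation}
H=\sum_{\langle x,y\rangle}(c_x-c_y)^*(c_x-c_y)+\frac J2\sum_x S_x\cdot\hat\sigma_x\,,
\end{equation}
where the first sum runs over nearest-neighbor bonds. The pressure
\begin{equation}
P(T,\mu)=\lim_{L\to\infty}P_L(T,\mu),\qquad P_L(T,\mu)=\frac T{L^d}\ln\Tr e^{-(H-\mu\hat N)/T},
\end{equation}
exists and is jointly convex. We write $\partial^+$ and $\partial^-$ for its right and left derivatives.

The zero-temperature pressure of a polarized free Fermi gas with Fermi energy $\nu$ is
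\[
p_\nu=(2\pi)^{-d}\int(\nu-k^2)_+\,dk=p_1\nu^{1+d/2}.
\]
We define a length $\ell$, a density $n_*$ and a number $\Lambda$ by
\begin{equation}
p_1\ell^{-d-2}=T\ln2,\qquad n_*=(1+d/2)\,p_1\ell^{-d},\qquad\Lambda=|J|\ell^2/4\,.
\end{equation}
Thus $n_*$ is the density at which this gas has pressure $T\ln2$, and $\Lambda$ is the ratio of the exchange energy to the corresponding Fermi energy $\ell^{-2}$.

\begin{thm}\label{T1}
Let $d\geq2$. There are constants $\alpha,c\in(0,1)$ and $C>0$, depending only on $d$, with the following property. If $J\neq0$ and
\begin{equation}\label{window}
|J|^{1+d/2+\alpha}\leq T\leq c\,|J|^{1+d/2},
\end{equation}
then there is a $\mu_c$ with $\big|\mu_c+|J|/4-\ell^{-2}\big|\leq C\ell^{-2}/\Lambda$ at which $P$ is differentiable neither in $\mu$ nor in $T$. More precisely,
\begin{equation}
\partial^-_\mu P(T,\mu_c)\leq\frac C\Lambda n_*\,,\qquad
\big|\partial^+_\mu P(T,\mu_c)-n_*\big|\leq\frac C\Lambda n_*\,,
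\end{equation}
and
\begin{equation}
\partial_T^-P(T,\mu_c)\leq\frac C\Lambda\,,\qquad\partial_T^+P(T,\mu_c)\geq\ln2-\frac C\Lambda\,.
\end{equation}
Here $C/\Lambda\leq1/4$ throughout the range (\ref{window}).
\end{thm}

The interval (\ref{window}) has non-empty interior for all small $|J|$. No limit other than the thermodynamic one is taken in the theorem. At fixed density it gives phase separation in the following sense.

\begin{cor}\label{C1}
Under the assumption (\ref{window}), the free energy $\sup_\mu[\mu n-P(T,\mu)]$ is an affine function of the density $n$ for $Cn_*/\Lambda\leq n\leq(1-C/\Lambda)n_*$.
\end{cor}

We add three comments on the scope of the result.
\begin{itemize}
\item {\it Dimension:} The theorem is false for $d=1$, where the pressure is analytic \cite{Ar}.
\item {\it Magnetic order:} The dense phase is almost fully polarized on the scale $\ell$. We do not claim long-range magnetic order, and for $d=2$ none is expected.
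\item {\it Range of parameters:} The exponent $\alpha$ that we obtain is very small. We do not treat strong coupling, nor the limit $T\to0$ at fixed $J$.
\end{itemize}

The proof is organized as follows. Section~\ref{pre} introduces a classical field, obtained by measuring block spins, and a free energy localized by a weight function. In Section~\ref{low} we show that an interface between the two phases costs a free energy proportional to its area. We use the one-particle density matrix of one species conditioned on the configuration of the other, and control it by a remainder term in a variational bound. This technique was used by Seiringer \cite{Se} for the dilute Fermi gas. Here the remainder is that of an inequality of Berezin--Li--Yau type \cite{Be,LY}; a boundary correction to this inequality is also the basis of \cite{FLU}.

The bounds of Section~\ref{low} have small errors proportional to the volume, so they can only be used near the interfaces. Section~\ref{glue} treats the remaining regions. We show that their free energy is bounded below by the {\it exact} bulk value, up to a small surface term, because otherwise they could be glued into a state that violates the Gibbs variational principle. In Section~\ref{pei} the two estimates are combined in a Peierls argument, by induction on the size of the contours. Section~\ref{fin} completes the proof.

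\section{Preliminaries}\label{pre}

\subsection{Units and Length Scales}

Let $\theta=p_1/\ln2$, so that $T=\theta\ell^{-d-2}$, and let $\mu=(\nu-\Lambda)\ell^{-2}$ with $1/2\leq\nu\leq3/2$. Put $D=-\ell^2\Delta$, with $\Delta$ the lattice Laplacian, and $\tau_x=-2\sgn(J)S_x$. Denoting second quantization by ${\rm d}\Gamma$, we have
\begin{equation}
\sH=\ell^2(H-\mu\hat N)={\rm d}\Gamma(D)+\sum_x\cV_x,\qquad\cV_x=(\Lambda-\nu)n_x-\Lambda\,\tau_x\cdot\hat\sigma_x\,.
\end{equation}
Note that $\pm\cV_x\leq C\Lambda n_x$. The Gibbs state is $\rho_0\propto\exp(-\ell^d\sH/\theta)$, and we set $p=\ell^{d+2}P_L$.

Constants $c,C$ depend only on $d$ and may change from line to line. We write $A\lesssim B$ if $A\leq\Lambda^CB$. Let $a_1$ be a large number and $a_{j+1}=20d\,a_j$. We use the parameters
\begin{equation}\label{par}
\delta=\Lambda^{-a_1},\quad w=\Lambda^{a_2},\quad\eta=\Lambda^{-a_3},\quad K\approx\Lambda^{a_4},\quad R\approx\Lambda^{a_5},\quad\zeta=\Lambda^{-a_6},
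\end{equation}
where $\approx$ means equality up to a factor $2$. The constants in our estimates do not depend on $a_1$, which is fixed in Subsection~\ref{ind}. We assume throughout that $\Lambda$ is large, depending on $a_1$, and that $\ell\geq\Lambda^{a_7}$. Both follow from (\ref{window}) if $\alpha=1/(2a_7)$ and the constant $c$ there is small. Indeed, $\Lambda=\frac14|J|(\theta/T)^{2/(d+2)}$ and $\ell^2\geq1/|J|$, so that $\Lambda\leq C\ell^\alpha$.

We fix four nested cubic partitions of $\T$:
\begin{itemize}
\item {\it cubes} $\sQ$, of side $r=\lceil\sqrt\ell\,\rceil$;
\item {\it cells}, of side between $\ell/4$ and $\ell/2$;
\item {\it patches} $\sP$, of side $K\ell$;
\item {\it blocks} $\sB$, of side $R\ell$.
\end{itemize}
The numbers $K$ and $R$ are chosen so that each side divides the next, and $L$ is a large multiple of $R\ell$. We let $\sB^*$ be the union of the $3^d$ blocks centered at $\sB$.

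Distances are taken in the maximum norm, and $Y^+$ is the $\ell$-neighborhood of $Y\subset\T$. We write $\int g=\ell^{-d}\sum_xg(x)$, $\vol Y=\int_Y1$ and $V=\vol\T$. The average of $g$ over $Y$ is $\langle g\rangle_Y$, and $\langle g\rangle=\langle g\rangle_\T$. Taking a maximal $3\ell$-separated subset of $Y$ shows that
\begin{equation}\label{cover}
\vol Y^{++}+\int e^{-\dist(\cdot,Y)/\ell}\leq C\vol Y^+.
\end{equation}

All states below commute with $\hat N$. For such states the entropy $S$ is strongly subadditive and satisfies $|S(\rho_{AB})-S(\rho_A)|\leq S(\rho_B)$, where subsystems may consist of electron modes and spins \cite{LR,AL,AM}. A state is called {\it periodic} if it is invariant under translations by $r\Z^d$.

\subsection{The Classical Field}

For $Y\subset\T$ let $j_Y$ be the quantum number of the total spin $\sum_{x\in Y}S_x$, regarded as an operator, and let $M_Y=2j_Y/|Y|\in[0,1]$. The operators $M_\sQ$ and $M_\sP$ all commute. We set
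\begin{equation}
a_+(\sP)=1-M_\sP,\qquad a_-(\sP)=\text{the average of $M_\sQ$ over $\sQ\subset\sP$}.
\end{equation}
By addition of angular momenta, $a_++a_-\geq1$.

In each cube consider the measurement of $j=j_\sQ$ followed by the coherent state measurement $(2j+1)|j,\mathbf u\rangle\langle j,\mathbf u|\,d\mathbf u/4\pi$ of the direction $\mathbf u$ of the total spin. Its outcome defines a field $m(x)=-\sgn(J)M_\sQ\mathbf u$ for $x\in\sQ$. We denote by $\E_\rho$, or simply $\E$, the expectation over the outcomes in the state $\rho$. The one-particle density matrix of the electrons, conditioned on the outcome, is denoted by $\gamma$. It satisfies $0\leq\gamma\leq1$.

The upper symbol of a spin $j$ is $(j+1)\mathbf u$ \cite{Li}. Hence the cube average $\langle\tau\rangle_\sQ$ has an upper symbol that differs from $m$ by at most $2r^{-d}$. Since $\langle\tau\rangle_Y^2=M_Y^2+2M_Y/|Y|$, it follows that
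\begin{equation}\label{MP}
\big|\rho(GM_\sP^2)-\E\,G|\langle m\rangle_\sP|^2\big|\leq\zeta
\end{equation}
for every function $G$ of the $M_\sQ$ with $|G|\leq1$.

For $x\in\sP$ define the {\it mismatches} $e_-(x)=|m(x)|^2$ and $e_+(x)=|m(x)-\mathbf n_\sP|^2$, where $\mathbf n_\sP$ is a unit vector in the direction of $\langle m\rangle_\sP$. Then
\begin{equation}\label{mis}
\langle e_+\rangle_\sP\leq2\big(1-|\langle m\rangle_\sP|^2\big),\qquad\E\langle e_\pm\rangle_\sP\leq4\rho(a_\pm(\sP))+2\zeta\,.
\end{equation}

Errors will be measured by the operators
\[
\cK_Y=\sum_{x\in Y}\Big(n_x+\ell^2\sum_{y\sim x}(c_x-c_y)^*(c_x-c_y)\Big).
\]

\begin{lem}\label{repl}
If $f:\sQ\to[0,1]$ varies by at most $Cr/\ell$, then
\[
\Big|\sum_{x\in\sQ}f(x)\Big(\rho(\tau_x\cdot\hat\sigma_x)-\E\,m(x)\cdot\tr\sigma\gamma(x,x)\Big)\Big|\leq\zeta^2\rho(\cK_\sQ)\,.
\]
\end{lem}

\begin{proof}
Replacing $\tau_x$ by $\langle\tau\rangle_\sQ$ changes the operator by
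\[
|\sQ|^{-1}\sum_{x,y\in\sQ}\tau_x\cdot\big(f(x)\hat\sigma_x-f(y)\hat\sigma_y\big).
\]
We have $\hat\sigma_x-\hat\sigma_y=(c_x-c_y)^*\sigma c_x+c_y^*\sigma(c_x-c_y)$, and $\tau_x$ commutes with the electron operators. The Schwarz inequality and the Poincar\'e inequality on $\sQ$ therefore bound the expectation by $C(r/\ell)\rho(\cK_\sQ)$. Passing from $\langle\tau\rangle_\sQ$ to $m$ costs at most $Cr^{-d}\rho(\cK_\sQ)$.
\end{proof}

Let $h(t)$ be the entropy of the distribution $(\frac{1+t}2,\frac{1-t}2)$. It satisfies
\begin{equation}\label{h}
h(t)\leq\ln2-t^2/2,\qquad h(t)\leq a(1-t)+e^{-2a}\quad(a\geq0).
\end{equation}
If $X$ is a union of cubes, the entropies of the spins and of the electrons in $X$ obey
\begin{equation}\label{ent}
\theta\ell^{-d}S(\rho_X^{\rm sp})\leq\theta\,\E\int_Xh(|m|)+\zeta\vol X,\qquad
\theta\ell^{-d}S(\rho_X^{\rm el})\leq\zeta^2\sum_{x\in X}\rho(n_x)+\zeta\vol X.
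\end{equation}
For the first bound, note that $M_\sQ$ has at most $|\sQ|+1$ eigenvalues $t$, with multiplicities at most $(|\sQ|+1)e^{|\sQ|h(t)}$. For the second, a mode with occupation $n$ has entropy at most $\sqrt\ell\,n+e^{-\sqrt\ell}$.

\subsection{The Localized Free Energy}

For a weight $f:\T\to[0,1]$, let $X_u(f)$ be the union of the cubes with $\langle f\rangle_\sQ>u$. Define
\begin{align}
\sH_f&={\rm d}\Gamma\big(\tfrac12(fD+Df)\big)+\sum_xf(x)\cV_x,\nonumber\\
\Phi_f(\rho)&=\rho(\sH_f)-\theta\ell^{-d}\int_0^1S(\rho_{X_u(f)})\,du+p\int f\,.
\end{align}
For $f=1$ this is $\theta\ell^{-d}$ times the relative entropy of $\rho$ with respect to $\rho_0$. In particular, $\Phi_1\geq0$.

We call $f$ {\it balanced} if its sums over the cosets of $r\Z^d$ are all equal. If $f$ is balanced and $\rho$ is periodic, then
\begin{equation}\label{shear}
\Phi_f(\rho)\leq\langle f\rangle\,\Phi_1(\rho)\,.
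\end{equation}
Indeed, $\rho(\sH_f)=\langle f\rangle\rho(\sH)$ by linearity in $f$. Moreover, $S(\rho_X)\geq S(\rho)|X|/|\T|$ for every union of cubes $X$. This is the usual argument for Shearer's inequality: order the cubes, bound $S(\rho_X)$ from below by the sum over $\sQ\subset X$ of the entropy of $\sQ$ conditioned on all earlier cubes of $\T$, and average over the translates of $X$.

\section{Lower Bounds to the Free Energy}\label{low}

\subsection{A Local Bound on the Kinetic Energy}

\begin{lem}\label{apr}
For every state $\rho$ and every $Y\subset\T$, we have $\rho(\cK_Y)\lesssim\vol Y^++\Phi_1(\rho)$.
\end{lem}

\begin{proof}
Let $\phi=\frac12e^{-\dist(\cdot,Y)/\ell}$ and $\chi=(1-\phi^2)^{1/2}$. Add an empty copy $c'_x$ of the electron modes, and let $\rho'$ be the state of the spins and of the modes $\chi(x)c_x+\phi(x)c_x'$. The complementary modes have occupation at most $\phi^2$, hence entropy at most $2\phi$ each. By subadditivity and (\ref{cover}), $\ell^{-d}(S(\rho)-S(\rho'))\leq C\vol Y^+$.

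The matrix $D-\chi D\chi-\phi D\phi$ has only nearest-neighbor entries, which are bounded by $C\phi(x)\phi(y)$. With $\bar\gamma=\E\gamma$ we obtain
\[
\rho(\sH)-\rho'(\sH)\geq\Tr(D-C\Lambda)\phi\bar\gamma\phi\geq\tfrac12\Tr(D+1)\phi\bar\gamma\phi-\Tr(C'\Lambda-D/2)_+\phi^2.
\]
The last trace is at most $C\Lambda^{1+d/2}\vol Y^+$, and the one before it is at least $c\rho(\cK_Y)$. The claim now follows from $\Phi_1(\rho')\geq0$.
\end{proof}

Fix a large constant $C_0$, and let $\varkappa(\rho)$ be the smallest non-negative number such that
\begin{equation}\label{tame}
\rho(\cK_Y)\leq\Lambda^{C_0}\big(\vol Y^++\varkappa(\rho)\big)\quad\text{for all }Y.
\end{equation}
Lemma~\ref{apr} gives $\varkappa(\rho)\leq\Phi_1(\rho)$. Applied with $Y=\T$, it also shows that $\varkappa(\rho)=0$ if $\rho$ is periodic and $\Phi_1(\rho)\leq V$.

\subsection{A One-Particle Inequality}

Given a field $m$ with $|m|\leq1$, let
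\[
\Omega=\{|m|\geq1-\Lambda^{-1/2}\},\qquad m^\circ=1_\Omega\frac m{|m|},\qquad\Pi=\tfrac12(1_\Omega+m^\circ\cdot\sigma).
\]
Thus $\Pi(x)$ is a projection, of rank one on $\Omega$ and zero elsewhere. For a matrix-valued function $U$, let $\osc U(x)$ be the average of $|U(x+z)-U(x)|^2$ over $|z|_\infty\leq\ell$, in the Hilbert--Schmidt norm. We put
\begin{equation}
\cN(U)=\int\osc U,\qquad b=\osc\Pi+|m-m^\circ|^2 .
\end{equation}

\begin{lem}\label{one}
Let $\chi:\T\to[0,1]$, $f=\chi^2$, $W=\Lambda(1-m\cdot\sigma)$ and $0\leq\gamma\leq1$. Then
\begin{multline*}
\Tr\chi(D-\nu+W)\chi\gamma-\theta\int fh(|m|)+\int f\big(p_\nu1_\Omega+p_11_{\Omega^c}+C\zeta\big)\\
\geq c\,\cN(f\Pi)+c\int_{f=1}|m-m^\circ|^2-C\cN(\chi)-C\int_{0<f<1}\big(\osc\Pi+1_\Omega h(|m|)\big).
\end{multline*}
\end{lem}

\begin{proof}
Let $A_\pm\geq0$ be the positive and negative parts of $\nu-D$, and let $\Pi^\perp=1-\Pi$. Put
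\[
\tilde\gamma=\chi\gamma\chi,\qquad U=f\Pi,\qquad G=U-\Pi\tilde\gamma\Pi,\qquad O=\tilde\gamma-\Pi\tilde\gamma\Pi .
\]
Then $0\leq G\leq1$ and $U=G+\tilde\gamma-O$. The two non-negative remainders are
\[
\cD=\Tr A_-\tilde\gamma+\Tr A_+G,\qquad\cP=\Tr\Pi^\perp\tilde\gamma ,
\]
and we have $\|O\|_2^2\leq2\cP$.

We measure momenta in units of $1/\ell$, so that $D(k)=k^2+O(\ell^{-2})$ for bounded $k$. With $\hat U(q)=\langle Ue^{-iq\cdot x/\ell}\rangle$, Plancherel's formula shows that $\cN(U)$ is comparable to $V\sum_q\min(q^2,1)|\hat U(q)|^2$. The function $A_+(k)$ is Lipschitz and has bounded support. Hence, for any matrix-valued function $U'$,
\begin{equation}\label{comm}
\|[A_+,U']\|_2^2\leq C\cN(U').
\end{equation}
Also, $\ell^dA_+(x,x)=V^{-1}\sum_kA_+(k)$ differs from $p_\nu$ by at most $\zeta$.

{\it Step 1.} We claim that
\begin{equation}\label{coer}
c\,\cN(U)\leq\cD+\cP+\zeta\int f .
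\end{equation}
In momentum space, $|U_{kk'}|^2\leq3(|G_{kk'}|^2+|\tilde\gamma_{kk'}|^2+|O_{kk'}|^2)$. Multiply this by $\min\{A_+(k),A_-(k')\}$ and sum over $k$ and $k'$. Since $G^2\leq G$ and $\tilde\gamma^2\leq\tilde\gamma$, the right side gives at most $3\cD+9\cP$. For the left side we use
\[
V^{-1}\sum_k\min\{A_+(k),A_-(k+q)\}\geq c\min(q^2,1)-\zeta .
\]
For $|q|>10$ this holds because the minimum equals $A_+(k)$. For $|q|\leq10$ we may pass to the continuum integral, with an error $O(\ell^{-2}+\ell/L)$. Let $\bar q=\min(|q|,1)$, and restrict the integral to those $k$ with $\bar q/8\leq\nu-k^2\leq\bar q/4$ that make an angle of at most $\pi/3$ with $q$. This set has measure at least $c\bar q$, and the integrand is at least $\bar q/8$ on it. This proves (\ref{coer}).

{\it Step 2.} We have $\Tr(D-\nu)\tilde\gamma=\cD-\Tr A_+U-\Tr A_+O$. Since $\Pi^\perp A_+\Pi\chi=\Pi^\perp[A_+,\chi\Pi]$ and $\|\gamma\chi\Pi^\perp\|_2^2\leq\cP$, (\ref{comm}) gives
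\[
|\Tr A_+O|\leq\tfrac32\cP+C\sqrt{\cN(\chi\Pi)\,\cP}\,.
\]
Moreover, $W\geq\frac12\sqrt\Lambda\,\Pi^\perp+\frac12\Lambda(1-|m|)$. With $\varrho(x)=\ell^d\tr\tilde\gamma(x,x)$ we conclude that
\begin{equation}\label{st2}
\Tr(D-\nu+W)\tilde\gamma\geq\cD+\cP-(p_\nu+\zeta)\int_\Omega f+\frac\Lambda2\int(1-|m|)\varrho-\frac C{\sqrt\Lambda}\cN(\chi\Pi).
\end{equation}
Writing $\chi\Pi=U+(\chi-\chi^2)\Pi$, we also find
\begin{equation}\label{st2b}
\cN(\chi\Pi)\leq2\cN(U)+C\cN(\chi)+C\int_{0<f<1}\osc\Pi .
\end{equation}

{\it Step 3.} Let $\Omega_0=\{x\in\Omega: f(x)=1,\ \varrho(x)\leq c_0\}$. We claim that, for a small constant $c_0$,
\begin{equation}\label{st3}
\vol\Omega_0\leq C\big(\cD+\cP+\cN(U)\big).
\end{equation}
For $x\in\Omega_0$ let $\mathbf e_x$ be a vector supported at $x$, in the range of $\Pi(x)$, of norm $\ell^{d/2}$. Then $U\mathbf e_x=\mathbf e_x$. Let $\Theta$ be the projection onto $D\leq2$. The norms of $\Theta\mathbf e_x$ and $A_+\mathbf e_x$ are bounded, and
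\[
p_\nu-\zeta\leq\langle\mathbf e_x,A_+\mathbf e_x\rangle=\big\langle\Theta\mathbf e_x,\big([A_+,U]+GA_+-OA_++\tilde\gamma A_+\big)\mathbf e_x\big\rangle .
\]
The term containing $\tilde\gamma$ is at most $C\varrho(x)^{1/2}+C\|\tilde\gamma^{1/2}(1-\Theta)\mathbf e_x\|$ in absolute value. For small $c_0$ it follows that
\[
c\leq\|[A_+,U]\mathbf e_x\|^2+\|GA_+\mathbf e_x\|^2+\|OA_+\mathbf e_x\|^2+\|\tilde\gamma^{1/2}(1-\Theta)\mathbf e_x\|^2 .
\]
The integral of the right side over $\Omega_0$ is bounded by the sum of the four squared Hilbert--Schmidt norms. Since $1-\Theta\leq2A_-$, this gives (\ref{st3}).

{\it Step 4.} It remains to bound the entropy term, using (\ref{h}). On $\Omega^c$ we have $\theta h(|m|)\leq p_1-c|m|^2$. On $(\Omega\cap\{f=1\})\setminus\Omega_0$, the choice $a=c_0\Lambda/(4\theta)$ gives
\[
\theta h(|m|)+(1-|m|)\leq\tfrac12\Lambda(1-|m|)\varrho+\zeta .
\]
On $\Omega_0$ the left side of this inequality is at most $\Lambda^{-1/4}$. Note also that $|m-m^\circ|^2\leq1-|m|$ on $\Omega$. Inserting these bounds and (\ref{st2b}), (\ref{st3}) into (\ref{st2}) produces an error $C\Lambda^{-1/4}(\cD+\cP+\cN(U))$, which is absorbed by means of (\ref{coer}).
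\end{proof}

\subsection{Seams and the Many-Body Bound}

The weights that we use vary slowly, except on a small set. A {\it seam} consists of functions $f,\varphi:\T\to[0,1]$, unions of cubes $Z,\cR\subset\cL$, and a sign $\pm$ for each patch that meets $Z$, with the following properties.
\begin{itemize}
\item[(S1)] If $g$ is one of $\sqrt f$, $\sqrt{1-f}$, $\varphi$, and $x,y$ are neighbors, then $\ell|g(x)-g(y)|\leq C(1_\cR(x)+w^{-1}1_\cL(x))$.
\item[(S2)] $\varphi$ vanishes outside $Z$ and at every site adjacent to another patch.
\item[(S3)] If $\sQ\not\subset\cR$, then $f\equiv0$ on $\sQ$, or $f\equiv1$ on $\sQ$, or $\varphi\equiv1$ on $\sQ^+$.
\end{itemize}
Let $e=e_\pm$ according to the sign of the patch. The {\it cost} of the seam in a state $\rho$ is
\begin{equation}
\cC(\rho)=\vol\cR^++w^{-2}\vol\cL^++w^{2d+2}\,\E_\rho\int_Ze+\varkappa(\rho).
\end{equation}
By (\ref{tame}) and (\ref{cover}),
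\begin{equation}\label{Kcost}
\rho(\cK_\cR)+w^{-2}\rho(\cK_{\cL^+})\lesssim\cC(\rho).
\end{equation}

\begin{lem}\label{many}
We have $p\geq\max\{p_\nu,p_1\}-\zeta$. For every state $\rho$,
\begin{equation}\label{glob}
\Phi_1(\rho)\geq\E\int\big[(p-p_\nu)1_\Omega+(p-p_1)1_{\Omega^c}+cb\big]-C\zeta\big(V+\varkappa(\rho)\big).
\end{equation}
For every seam and every set $Y$ such that $f\equiv1$ on $Y^+$,
\begin{equation}\label{loc}
\Phi_f(\rho)\geq c\,\E\int_Yb-C\zeta\vol X_0(f)^+-\Lambda^C\cC(\rho).
\end{equation}
\end{lem}

\begin{proof}
The first claim follows from two trial states: the empty band with completely mixed spins, and the spin-up Fermi sea with $\tau_x^3=1$ for all $x$.

Let $\chi=\sqrt f$. The matrix $\chi D\chi-\frac12(fD+Df)$ has the entries $\frac12\ell^2(\chi(x)-\chi(y))^2$ for neighbors $x,y$, and no others. By (S1) and (\ref{Kcost}), its contribution to the energy is $\lesssim\cC(\rho)$. By Lemma~\ref{repl}, (\ref{ent}) and (\ref{tame}), we may replace $\tau$ by $m$ and the entropy term by $\theta\,\E\int fh(|m|)$, at a cost of at most $C\zeta(\vol X_0(f)^++\varkappa(\rho))$. Now apply Lemma~\ref{one} to each outcome. For $f=1$ this gives (\ref{glob}).

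For (\ref{loc}) we have to bound the last two terms in Lemma~\ref{one}. By (S1), $\cN(\chi)\leq C(\vol\cR+w^{-2}\vol\cL)$. The part of the last integral over $\cR$ is at most $C\vol\cR$. If $x\notin\cR$ and $0<f(x)<1$, then $\{x\}^+$ lies in $Z$ and in a single patch, by (S2) and (S3). In a patch of sign $+$ we have $|\Pi-\frac12(1+\mathbf n_\sP\cdot\sigma)|^2\leq C\Lambda e_+$, and in a patch of sign $-$ we have $|\Pi|^2=1_\Omega\leq4e_-$. Finally, (\ref{h}) with $a=w$ gives
\begin{equation}\label{he}
h(|m|)\leq2w^{-2}+w^4e_+ .
\end{equation}
Hence the expectation of the remaining integral is also $\lesssim\cC(\rho)$.
\end{proof}

Applied to $\rho_0$, the lemma shows that
\begin{equation}\label{gibbs}
|p-\max\{p_\nu,p_1\}|\leq C\zeta,\qquad\E_{\rho_0}\langle b\rangle\leq C\zeta .
\end{equation}

\subsection{The Free Energy of an Interface}

We need two deterministic consequences of the definition of $b$. Both use the fact that points in equal or adjacent cells are at distance at most $\ell$. The first is
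\begin{equation}\label{poin}
\big(1-|\langle m\rangle_\sP|^2\big)\langle|m|\rangle_\sP\leq CK\langle b\rangle_\sP^{1/2}.
\end{equation}
The left side is the average of $|m(z)|(1-m(x)\cdot m(y))$ over $x,y,z\in\sP$. This expression is Lipschitz in the three vectors, and it vanishes if all of them are replaced by $m^\circ(z)$. The Poincar\'e inequality for the cell averages bounds the mean of $|m^\circ(x)-m^\circ(z)|^2$ by $CK^2\langle\osc\Pi\rangle_\sP$, and (\ref{poin}) follows.

The second is that if $\sB^*\cap\Omega$ and $\sB^*\setminus\Omega$ both have volume at least $v\geq1$, then
\begin{equation}\label{iso}
\int_{\sB^*}b\geq c\,v^{1-1/d}.
\end{equation}
Let $\Omega'$ be the union of the cells in which $\Omega$ has the majority. If $\Omega$ and $\Omega'$ differ in $\sB^*$ by a volume of at least $v/2$, then pairs of points in the same cell give $\int_{\sB^*}\osc\Pi\geq cv$. Otherwise, the isoperimetric inequality in a discrete box \cite{BL} yields at least $cv^{1-1/d}$ pairs of adjacent cells with different majorities, and each pair contributes a constant.

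The following events refer to the commuting observables $M_\sQ,M_\sP$. A patch has {\it type} $\pm$ if $a_\pm\leq\eta$, and {\it sharp type} $\pm$ if $a_\pm\leq\eta/2$. Up to a fraction $\eta\sqrt\Lambda$ of its sites, a patch of type $+$ lies in $\Omega$ and a patch of type $-$ lies in $\Omega^c$. A block $\sB$ is {\it pure} if all patches of $\sB^*$ have one common type. It is {\it split} if, for each of the two signs, a fraction of at least $\delta/2$ of these patches do not have that sharp type.

\begin{lem}\label{inter}
For every state $\rho$,
\begin{equation}\label{split}
\E\int_{\sB^*}b\geq c\,\delta^{1-1/d}R^{d-1}\big(\rho(\sB\text{ is split})-\tfrac14\big).
\end{equation}
Moreover, $\rho_0(\sB\text{ is not pure})\leq1/R$.
\end{lem}

\begin{proof}
By (\ref{MP}) and (\ref{poin}),
\begin{equation}\label{mixed}
\rho(\sP\text{ has no sharp type})\leq4\eta^{-2}\rho\big((1-M_\sP^2)a_-\big)\leq C\eta^{-2}K\big(\E\langle b\rangle_\sP+\zeta\big)^{1/2}.
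\end{equation}
If $\sB$ is split, then either a fraction $\delta/4$ of the patches have no sharp type, or both sharp types occur with a fraction of at least $\delta/4$. In the second case the hypothesis of (\ref{iso}) holds with $v=c\delta R^d$. This hypothesis depends only on the $M_\sQ=|m|$, so its probability can be computed with $\E$. Writing $\E\int_{\sB^*}b=x\,\delta^{1-1/d}R^{d-1}$, we obtain
\[
\rho(\sB\text{ is split})\leq C\delta^{-1}\eta^{-2}K(x/R+\zeta)^{1/2}+Cx .
\]
For $x\leq1$ the first term is less than $1/4$, and for $x>1$ there is nothing to prove.

In the same way, (\ref{mixed}), (\ref{iso}) with $v=1$, and (\ref{gibbs}) bound the probability that $\sB$ is not pure by $CR^d\eta^{-2}K\sqrt\zeta\leq1/R$.
\end{proof}

\section{Gluing of States}\label{glue}

In this section all patches of a seam have the same sign. We define the operator
\[
Y_f=\int f\,(1-M_\sQ)\quad\text{for the sign }+,\qquad Y_f=\int fM_\sQ\quad\text{for the sign }-,
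\]
where $\sQ$ is the cube containing the integration variable.

\subsection{Construction of the Glued State}

\begin{lem}\label{gl}
Given a seam and two states $\rho_1,\rho_2$, there is a state $\rho$ such that
\begin{align}
\Phi_1(\rho)&\leq\Phi_f(\rho_1)+\Phi_{1-f}(\rho_2)+\Lambda^C\big(\cC(\rho_1)+\cC(\rho_2)\big),\label{gl1}\\
\rho(Y_1)&\leq\rho_1(Y_f)+\rho_2(Y_{1-f}).\label{gl2}
\end{align}
\end{lem}

\begin{proof}
Let $f_1=f$, $f_2=1-f$ and $\chi_i=\sqrt{f_i}$. Take two copies of the system, in the product of the states $\rho_1$ and $\rho_2$. For $0<u<1$ we construct a state $\rho^u$, and we set $\rho=\int_0^1\rho^u\,du$. Since $\Phi_1$ is convex, it suffices to bound the average of $\Phi_1(\rho^u)$.

{\it Construction.} Consider first the sign $+$. Measure the fields $m_1,m_2$ of the two copies on $Z$. In each patch meeting $Z$, choose measurably a unit vector $\mathbf n_i$ that minimizes $\int_{Z\cap\sP}|m_i-\mathbf n_i|^2$, and a unit vector $\mathbf a$ such that the rotation by $\pi$ about $\mathbf a$ maps $\mathbf n_1$ to $\mathbf n_2$. With a uniformly random sign $\epsilon$, let $g(x)=\exp(i\epsilon\pi\varphi(x)\,\mathbf a\cdot\sigma/2)$. The operators
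\begin{equation}
c_x=\chi_1(x)g(x)c_x^{(1)}+\chi_2(x)c_x^{(2)}
\end{equation}
satisfy the canonical anticommutation relations, and we take them as the new electrons.

Outside $Z$, the new spins are those of the first copy on $X_u=X_u(f)$ and those of the second copy on $X_u^c$. In a cube $\sQ\subset Z$ we prepare new spins in the pure product state in which each $\tau_x$ has the expectation $\mathbf n(\sQ)$, a unit vector. Here $\mathbf n(\sQ)=\mathbf n_2$ if $f\equiv0$ on $\sQ$. Otherwise, $\mathbf n(\sQ)\cdot\sigma=g(\mathbf n_1\cdot\sigma)g^*$, with $g$ evaluated at a fixed site of $\sQ$. The state $\rho^u$ is that of the new electrons and spins, averaged over $\epsilon$ and over the outcomes.

For the sign $-$ we measure nothing, put $g=1$ and $\mathbf n_i=0$, and take all spins from the two copies according to $X_u$. Since $M_\sQ=1$ in the newly prepared cubes, (\ref{gl2}) holds in both cases.

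{\it Entropy.} Let $\cal A$ consist of the electrons in $\cL$ and, for the sign $+$, of the spins in $Z$. On the complement of $\cal A$, the state $\rho^u$ is the product of the restriction of $\rho_1$ to $X_u\setminus{\cal A}$ and that of $\rho_2$ to $X_u^c\setminus{\cal A}$. Therefore
\[
S(\rho^u)\geq S(\rho_{1,X_u})+S(\rho_{2,X_u^c})-S(\rho_{1,{\cal A}\cap X_u})-S(\rho_{2,{\cal A}\cap X_u^c})-S(\rho^u_{\cal A}).
\]
By (\ref{ent}), (\ref{he}) and (\ref{Kcost}), the last three entropies are $\lesssim\ell^d(\cC(\rho_1)+\cC(\rho_2))$. Since $X_u^c=X_{1-u}(1-f)$ for almost every $u$, the first two integrate to the entropy terms of $\Phi_f(\rho_1)$ and $\Phi_{1-f}(\rho_2)$.

{\it Kinetic energy.} Terms that mix the two copies have zero expectation, because each copy conserves its particle number. For neighbors $x,y$, the average of $g(x)^*g(y)$ over $\epsilon$ is $1$ for the sign $-$. For the sign $+$ it is $\cos(\pi(\varphi(x)-\varphi(y))/2)$, by (S2), which does not depend on the outcomes. The resulting one-particle operator for copy $i$ thus differs from $\frac12(f_iD+Df_i)$ only in nearest-neighbor entries. By (S1), these differences are at most $C(1_\cR+w^{-2}1_\cL)$. Their contribution is controlled by (\ref{Kcost}). The terms proportional to $n_x$ are reproduced exactly.

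{\it Exchange energy.} Outside $\cR\cup Z$ there is no error. On $\cR$, the old and the new terms are both bounded by $C\Lambda\sum_i\rho_i(\cK_\cR)$. On $Z\setminus\cR$ we use Lemma~\ref{repl}, which applies equally to the spins of one copy and the electrons of the other. We omit the common factor $-\Lambda$, and errors of the size given by that lemma.

The old terms are $\E\sum_{i,x}f_i\,m_i\cdot\tr\sigma\gamma_i(x,x)$. For the sign $+$, the new terms are the same with $m_i$ replaced by $\mathbf n_i$. This follows from (S3) and the fact that $g$ varies by $O(r/\ell)$ on a cube. For the sign $-$, the field $m_i$ is replaced by $m_1$ or $m_2$. In both cases the change in energy is at most $C\Lambda\sum_i\E\Tr v\gamma_i$, where
\[
v=1_Z\big(|m_1-\mathbf n_1|+|m_2-\mathbf n_2|\big)\leq4 .
\]
Let $\phi=(1-\dist(\cdot,Z)/\ell)_+$. Splitting momenta into $D\leq w^2$ and $D>w^2$, and using $\gamma_i\leq1$ for the first part, we get
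\[
\Tr v\gamma_i=\Tr v\,\phi\gamma_i\phi\leq Cw^d\int v+Cw^{-2}\Tr D\phi\gamma_i\phi .
\]
The expectation of the last trace is at most $C\rho_i(\cK_{\cL^+})$. Finally, $w^dv\leq w^{-2}+w^{2d+2}v^2$ on $Z$, and $\E\int_Z|m_i-\mathbf n_i|^2\leq\E_{\rho_i}\int_Ze$ by the choice of $\mathbf n_i$. This proves (\ref{gl1}).
\end{proof}

\subsection{A Bound without Volume Error}

In the next lemma the number $I$ stands for the expected area of the seam.

\begin{lem}\label{bulk}
Consider a random pair consisting of a state $\rho$ and a seam of a fixed sign with balanced weight $f$. Denote probability and expectation by $\PP$ and $\EE$. Suppose that, for some $0<I\leq V/R$,
\[
\EE\langle f\rangle\geq\tfrac14,\qquad\EE\rho(Y_f)\leq2\eta V,\qquad\EE\,\cC(\rho)\leq C\delta I,\qquad\max_x\PP(x\in Z)\leq CwI/V .
\]
Then $\EE\,\Phi_f(\rho)\geq-\Lambda^C\delta I$.
\end{lem}

\begin{proof}
Let $\lambda=\Lambda^{C_1}w^{2d+3}I/V$, with a constant $C_1$ chosen below. By (\ref{par}), $\lambda\leq R^{-1/2}$. Let $\Psi$ be the state that minimizes $\Phi_1(\Psi)+\lambda\Psi(Y_1)$, and put $y=\Psi(Y_1)/V$. It is the Gibbs state of $\sH+\lambda Y_1$, and hence periodic. Comparison with $\rho_0$ gives $\Phi_1(\Psi)\leq\lambda V$. Thus $\varkappa(\Psi)=0$, and $\E_\Psi\langle b\rangle\leq CR^{-1/2}$ by (\ref{glob}).

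We claim that $\E_\Psi\langle e\rangle\leq2y+\eta$. For the sign $-$ this is clear, since $|m|^2\leq M_\sQ$. For the sign $+$ it follows from (\ref{mis}) and (\ref{poin}), which give
\[
\tfrac12\langle e_+\rangle_\sP\leq\langle1-|m|\rangle_\sP+CK\langle b\rangle_\sP^{1/2}.
\]
Since $w^{2d+3}\eta\leq\delta$, we conclude that $\EE\,\cC(\Psi)\leq C\delta I+Cw^{2d+3}Iy$.

Now apply Lemma~\ref{gl} with $\rho_1=\rho$ and $\rho_2=\Psi$. The minimality of $\Psi$, together with (\ref{shear}) for the weight $1-f$, yields
\[
\langle f\rangle\big(\Phi_1(\Psi)+\lambda yV\big)\leq\Phi_f(\rho)+\lambda\rho(Y_f)+\Lambda^C\big(\cC(\rho)+\cC(\Psi)\big).
\]
Take the expectation and use $\Phi_1(\Psi)\geq0$:
\[
\tfrac14\lambda yV\leq\EE\,\Phi_f(\rho)+2\lambda\eta V+\Lambda^C\big(\delta I+w^{2d+3}Iy\big).
\]
The constant $C$ does not depend on $C_1$. For $C_1=C+1$ the left side dominates the last term, and $\lambda\eta V\lesssim\delta I$.
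\end{proof}

\section{The Peierls Argument}\label{pei}

\subsection{Conditioned Gibbs States}

Let $\omega$ denote a joint eigenvalue of all the $M_\sQ$ and $M_\sP$, with spectral projection $E_\omega$. The formula
\begin{equation}
\PP(\omega,\omega')=\Tr\rho_0^{1/2}E_\omega\rho_0^{1/2}E_{\omega'}
\end{equation}
defines a probability distribution, invariant under translations by patches. Both of its marginals are the distribution of these observables in $\rho_0$.

For a function $\xi$ of $\omega$, let $E_\xi$ be the sum of the corresponding projections, and let
\[
\rho_\xi=\rho_0^{1/2}E_\xi\rho_0^{1/2}/\PP(\xi).
\]
In the state $\rho_\xi$ the observables have the distribution of $\omega'$ conditioned on $\xi$. These states average exactly to $\rho_0$, so the conditioning costs no energy. With $H(\xi)$ the Shannon entropy, the inequality $S(\rho_0)\leq H(\xi)+\EE S(\rho_\xi)$ gives
\begin{equation}\label{cond}
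\EE\,\varkappa(\rho_\xi)\leq\EE\,\Phi_1(\rho_\xi)\leq\theta\ell^{-d}H(\xi).
\end{equation}

We also need to know that $\omega'$ is close to $\omega$, even on rare events. Call a patch {\it unstable} if $a_+$ or $a_-$ differs by more than $\eta/2$ between $\omega$ and $\omega'$.

\begin{lem}\label{stab}
For every set $\cY$ of patches, the probability that all of them are unstable is at most $e^{-\#\cY/\eta}$. If $\cY$ is a function of $\xi$, then the expected number of unstable patches in $\cY$ is at most $\eta(\EE\#\cY+H(\xi))$.
\end{lem}

\begin{proof}
For each $\sP\in\cY$ choose one of the four operators $\pm a_+(\sP)$, $\pm a_-(\sP)$, and let $A$ be their sum. Let $\beta=\ell^d/\theta$, $t=\sqrt K$ and $\sH'=e^{tA}\sH e^{-tA}$. The Lie product formula and H\"older's inequality show that $\|e^B\|_2\leq\|e^{{\rm Re}\,B}\|_2$ for every matrix $B$. Together with the Schwarz inequality this gives
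\[
\EE\,e^{t(A(\omega)-A(\omega'))}=\frac{\Tr e^{-\beta\sH/2}e^{-\beta\sH'/2}}{\Tr e^{-\beta\sH}}\leq\exp\big(\tfrac\beta2\|{\rm Re}\,\sH'-\sH\|\big).
\]
A component of $\tau_x$ changes the quantum numbers $j_\sQ$ and $j_\sP$ of the cube and the patch containing $x$ by at most one, and it commutes with all the others. It is therefore a sum of nine operators of norm at most one, each of which changes $A$ by a definite amount $s$, with $|s|\leq2/|\sP|$. In ${\rm Re}\,\sH'$ such a term is multiplied by $\cosh(ts)$. Only the sites in the patches of $\cY$ contribute, so
\[
\beta\|{\rm Re}\,\sH'-\sH\|\leq C\Lambda t^2K^{-d}\,\#\cY\leq\#\cY .
\]
By Markov's inequality the probability in question is at most $(4e^{1-\eta\sqrt K/2})^{\#\cY}$, which proves the first claim.

Let $N(\cY)$ be the number of unstable patches in $\cY$. Summing over subsets, we get $\EE\,e^{N(\cY)/\eta}\leq2^{\#\cY}$ for fixed $\cY$. For $\cY=\cY(\xi)$, the expectation of $\PP(\xi)\,e^{N(\cY)/\eta-\#\cY}$ is therefore at most one. The second claim follows by Jensen's inequality.
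\end{proof}

\subsection{Contours}

The definitions in this subsection refer to $\omega$. A block $\sB$ is {\it good with sign} $\pm$ if all but a fraction $\delta$ of the patches of $\sB^*$ have type $\pm$. Otherwise it is {\it bad}. Blocks are adjacent if they touch, possibly at a corner. Adjacent good blocks have the same sign. By Lemma~\ref{inter}, a block is bad with probability at most $1/R$.

We first choose the chemical potential. For $\nu=1/2$, (\ref{glob}) shows that $\E_{\rho_0}\langle1_\Omega\rangle\leq C\zeta$, so a block is good with sign $+$ with probability at most $C\zeta$. For $\nu=3/2$ the same holds for the sign $-$. By continuity there is a $\nu=\nu_L$ at which the two signs are equally likely, and we fix this value. Both $\Omega$ and $\Omega^c$ then have expected volume at least $V/3$. Hence (\ref{glob}) gives $|p_\nu-p_1|\leq C\zeta$, that is,
\begin{equation}\label{nuL}
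|\nu_L-1|\leq C\zeta .
\end{equation}

Let $L'=L/(R\ell)$, and let $n=(L')^d$ be the number of blocks. We measure distances between blocks in units of their side. A {\it contour} is a connected component of the set of blocks at distance at most $2$ from a bad block. For an integer $0\leq M\leq L'/4$, let $\Gamma=\Gamma_M$ be the union of the contours of diameter at least $M$, and put $q_M=\EE\#\Gamma_M/n$. The {\it collar} consists of the blocks outside $\Gamma$ that are adjacent to $\Gamma$.

A contour of diameter less than $M$ can be lifted to $\Z^d$. Its {\it hull} is the contour together with the finite components of its complement. A block is {\it free} if it lies neither in $\Gamma$ nor in a hull. Free blocks are good. Collar blocks are free, since otherwise a contour of diameter at least $M$ would lie in a hull.

For $d\geq2$, the blocks outside a hull and adjacent to it form a connected set \cite{Ti}. If the hull is maximal, these blocks are free. A path that joins two free blocks in $\Gamma^c$ can therefore be rerouted through free blocks. It follows that all free blocks in a component of $\Gamma^c$ have the same sign. We {\it assign} this sign to the whole component.

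\subsection{The Induction}\label{ind}

\begin{lem}\label{peierls}
For $0\leq M\leq L'/4$, we have $q_M\leq(K/R)^d(e^{-M}+1/n)$.
\end{lem}

\begin{proof}
Assume the bound for all smaller values of $M$; for $M=0$ there is nothing to assume. A contour of diameter $k<M$ has at least $k+1$ blocks, and its hull has at most $(k+1)^d$. Hence
\begin{equation}\label{hull}
\PP(\sB\text{ lies in a hull})\leq\sum_{k<M}(k+1)^{d-1}q_k\leq C(K/R)^d .
\end{equation}
Let $1_\pm$ be the indicator function of the region with assigned sign $\pm$. If a block in this region is pure and free, then its stable patches have $a_\pm(\omega')\leq3\eta/2$. By (\ref{hull}) and Lemmas~\ref{inter} and~\ref{stab}, every patch therefore satisfies
\begin{equation}\label{typ}
\EE\big[1_\pm(\sP)\,a_\pm(\sP;\omega')\big]\leq2\eta .
\end{equation}

Suppose now that the bound fails for $M$, and put $I=R^{d-1}\EE\#\Gamma$. Then $0<I\leq V/R$. We derive a contradiction in four steps.

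{\it Step 1. Conditioning.} Let $\xi$ consist of $\Gamma$, the set of bad blocks in $\Gamma$, the assigned signs, and the types of the patches in the collar. There are at most $C^k$ connected sets of $k$ blocks containing a given block. Comparison with the weights $e^{-C'\#\Gamma}$, for large $C'$, thus gives $H(\Gamma)\leq C'\EE\#\Gamma+ne^{-M}$. If $\Gamma\neq\emptyset$, the assigned signs are determined by those on the collar. Hence
\begin{equation}\label{Hxi}
H(\xi)\leq C(R/K)^d\,\EE\#\Gamma+ne^{-M}+\ln2\leq C(R/K)^d\,\EE\#\Gamma ,
\end{equation}
where the last step uses that the bound fails for $M$. By (\ref{cond}) and Lemma~\ref{stab},
\begin{gather}
\EE\,\varkappa(\rho_\xi)\leq\EE\,\Phi_1(\rho_\xi)\leq\delta I,\label{budget}\\
\EE\#\{\text{unstable patches in $\Gamma$ or the collar}\}\leq C\eta(R/K)^d\,\EE\#\Gamma.\label{few}
\end{gather}

{\it Step 2. The seam.} A patch of the collar is {\it correct} if its type is the assigned sign. At most a fraction $3^d\delta$ of the patches in a collar block are not correct. We let the weight vary over a distance $w\ell$ in the correct patches, and over a distance $\ell$ in the others.

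Write $[s]=\min\{1,\max\{0,s\}\}$. Put $\psi(x)=[2\dist(x,\sP^c)/\ell-1]$ if $x$ lies in a correct patch $\sP$, and $\psi(x)=0$ otherwise. Let $t_0$ be uniformly distributed between $R/4$ and $R/2$, independently of $\omega$ and $\omega'$, and define
\[
t(x)=\frac{\dist(x,\Gamma)}\ell-t_0,\qquad\vartheta=\psi\,[t/w]+(1-\psi)[t],\qquad\varphi=\psi\,\big[3-|t|/w\big].
\]
If $\Gamma$ is empty, we take $t=\infty$. Let $F$ be the convolution of $\sin^2(\pi\vartheta/2)$ with the uniform distribution on $\{0,\dots,r-1\}^d$. Set $f_0=1-F$ and $f_\pm=F1_\pm$. Since $\vartheta$ vanishes near $\Gamma$, each $f_\pm$ is itself such a convolution, and hence balanced. The three sets are defined as follows.
\begin{itemize}
\item $\cL$ is the union of the cubes that meet $\{|t|\leq4w\}$. It lies in the collar.
\item $Z$ is the part of $\cL$ in correct patches.
\item $\cR$ consists of the cubes of $\cL$ that come within $3\ell$ of another patch, and of the cubes outside $Z$ that meet $\{|t|\leq2\}$.
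\end{itemize}

These data, with the assigned signs, form a seam with weight $f_0$. Their restrictions to the region of sign $\pm$ form a seam with weight $f_\pm$. Property (S2) is immediate. For (S1) and (S3), note that $\psi=1$ in the $\ell$-neighborhood of $Z\setminus\cR$. Near a cube outside $Z\cup\cR$ we have $\varphi=0$, and $\vartheta$ is identically $0$ or $1$. Everywhere, $\vartheta$ and $\varphi$ have Lipschitz constant at most $C/\ell$. By the triangle inequality, the convolution does not increase the local Lipschitz constants of the square roots in (S1).

Given $\xi$, a site of the collar lies in $\cL^+$ with probability at most $Cw/R$, and in $\{|t|\leq4\}$ with probability at most $C/R$. The collar has volume at most $CR^d\#\Gamma$. Hence $\PP(x\in Z)\leq CwI/V$, by translation invariance, and
\[
\EE\vol\cL^+\leq CwI,\qquad\EE\vol\cR^+\leq C(w/K+\delta)I .
\]
A correct and stable patch has $a_\pm(\omega')\leq3\eta/2$. Thus (\ref{mis}) and (\ref{few}) give $\EE\,\E_{\rho_\xi}\int_Ze\leq Cw\eta I$. With (\ref{budget}) we obtain, for each of the three seams,
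\begin{equation}\label{cost}
\EE\,\cC(\rho_\xi)\leq C\big(\delta+w/K+1/w+w^{2d+3}\eta\big)I\leq C\delta I .
\end{equation}

{\it Step 3. The three pieces.} The weight $f_\pm$ equals one on every free block of sign $\pm$ that has no bad block within distance $3$. By the choice of $\nu$ and by (\ref{hull}), $\EE\langle f_\pm\rangle\geq1/4$. Since $1-a_-\leq a_+$, (\ref{typ}) gives $\EE\rho_\xi(Y_{f_\pm})\leq2\eta V$. Lemma~\ref{bulk} therefore applies, and
\begin{equation}\label{pm}
\EE\,\Phi_{f_\pm}(\rho_\xi)\geq-\Lambda^C\delta I .
\end{equation}

At least $5^{-d}\#\Gamma$ blocks $\sB$ of $\Gamma$ are bad, and $f_0\equiv1$ on $(\sB^*)^+$ for each of them. A bad block is split in $\omega'$, unless a fraction of at least $\delta/2$ of the patches of $\sB^*$ are unstable. By (\ref{few}), the expected number of such exceptions is at most $C\eta\delta^{-1}\EE\#\Gamma$. We sum (\ref{split}) for the state $\rho_\xi$ over the bad blocks of $\Gamma$, noting that no site lies in more than $3^d$ of the sets $\sB^*$. Then (\ref{loc}), (\ref{cost}) and $\zeta R\leq\delta$ give
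\begin{equation}\label{zero}
\EE\,\Phi_{f_0}(\rho_\xi)\geq c\,\delta^{1-1/d}I-\Lambda^C\delta I .
\end{equation}

{\it Step 4. Conclusion.} For almost every $u$, the sets $X_u(f_+)$, $X_u(f_-)$ and $X_{1-u}(f_0)$ partition $\T$. By subadditivity of the entropy, $\Phi_{f_+}+\Phi_{f_-}+\Phi_{f_0}\leq\Phi_1$. Combining (\ref{budget}), (\ref{pm}) and (\ref{zero}), and dividing by $I$, we arrive at
\[
\delta^{1-1/d}\leq\Lambda^C\delta .
\]
The constant $C$ does not depend on $a_1$. For $a_1>dC$ this is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{T1} and Corollary~\ref{C1}}\label{fin}

Take $M=\lfloor L'/4\rfloor$. For large $L$, Lemma~\ref{peierls} gives $\PP(\Gamma\neq\emptyset)\leq nq_M\leq2(K/R)^d$. The bounds (\ref{hull}) and (\ref{typ}) hold for this $M$. By the choice of $\nu=\nu_L$, each of the two events
\[
\{\Gamma=\emptyset\text{ and the assigned sign is }\pm\}
\]
has probability at least $1/3$. Let $\rho_\pm$ be the corresponding conditioned states. Then $\rho_\pm\leq3\rho_0$, and operator monotonicity of the logarithm gives
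\begin{equation}\label{near}
\varkappa(\rho_\pm)\leq\Phi_1(\rho_\pm)\leq\theta\ell^{-d}\ln3 .
\end{equation}
By (\ref{typ}),
\begin{equation}\label{pol}
\E_{\rho_+}\langle1-|m|\rangle\leq6\eta,\qquad\E_{\rho_-}\langle|m|\rangle\leq6\eta .
\end{equation}

Let $n_\pm=\rho_\pm(\hat N)/V$ and $s_\pm=S(\rho_\pm)/L^d$. To determine $n_\pm$, apply (\ref{glob}) to the same states $\rho_\pm$ at another value $\nu'\in[1/2,3/2]$. The term $pV$ cancels in (\ref{glob}), and the energy changes by $-(\nu'-\nu)n_\pm V$. With (\ref{near}), (\ref{pol}) and (\ref{gibbs}) we get
\[
(\nu'-\nu)n_+\leq p_{\nu'}-p_\nu+C\eta\sqrt\Lambda,\qquad(\nu'-\nu)n_-\leq C\eta .
\]
Choose $\nu'=\nu\pm1/\Lambda$ in the first inequality and $\nu'=3/2$ in the second. In view of (\ref{nuL}), this gives
\begin{equation}\label{dens}
|n_+-(1+d/2)p_1|\leq C/\Lambda,\qquad n_-\leq C\eta .
\end{equation}
From (\ref{ent}), (\ref{h}) and (\ref{pol}) we obtain $s_+\leq C/\Lambda$. Since $\rho_-(\sH)\geq-C\Lambda n_-V$, (\ref{near}) shows that $\theta s_-\geq p-C\Lambda\eta$, and hence $s_-\geq\ln2-C/\Lambda$.

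We now return to the original units, with $\mu_L=(\nu_L-\Lambda)\ell^{-2}$. The Gibbs variational principle and (\ref{near}) imply that, for all $T'>0$ and all $\mu'$,
\[
P_L(T',\mu')\geq P_L(T,\mu_L)+(T'-T)s_\pm+(\mu'-\mu_L)\ell^{-d}n_\pm-TL^{-d}\ln3 .
\]
Let $L\to\infty$ along a subsequence on which $\mu_L$, $s_\pm$ and $n_\pm$ converge, and let $\mu_c$ be the limit of $\mu_L$. Both limiting pairs $(s_\pm,\ell^{-d}n_\pm)$ are then subgradients of $P$ at $(T,\mu_c)$. Consequently,
\[
\partial_\mu^-P\leq\ell^{-d}n_-,\qquad\partial_\mu^+P\geq\ell^{-d}n_+,\qquad\partial_T^-P\leq s_+,\qquad\partial_T^+P\geq s_- .
\]
The upper bound on $\partial_\mu^+P$ follows from convexity, by applying (\ref{gibbs}) at the two ends of a $\nu$-interval of length $1/\Lambda$. The bound on $\mu_c$ is (\ref{nuL}). Decreasing the constant $c$ in (\ref{window}), if necessary, ensures that $C/\Lambda\leq1/4$. This proves Theorem~\ref{T1}.

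If $n$ lies between the two one-sided derivatives of $P(T,\cdot)$ at $\mu_c$, then the supremum of $\mu n-P(T,\mu)$ is attained at $\mu_c$. It thus equals $\mu_cn-P(T,\mu_c)$, which proves Corollary~\ref{C1}.

\end{document}
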